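\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\Sp}{{\mathbb S^{d-1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\proj}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand*\diff{\mathop{}\!\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
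\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Sharp uniform-in-time propagation of chaos on the sphere]{Sharp uniform-in-time propagation of chaos for Kuramoto and attention dynamics on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponent in uniform-in-time propagation of chaos for the Kuramoto model on $\mathbb S^{d-1}$. For $n$ particles sampled from an $L^p$ density with nonzero mean, the supremum over time of the squared Wasserstein distance to the mean-field solution decays in $n$ with exponent $\min\{\frac12,\frac2{d-1},\frac{(d-1)(p-1)}{2p}\}$, up to a logarithm when $d=5$. This exponent cannot be improved for any $d\ge2$ and $p>1$. For smooth positive densities we find the exact order of the expected error in every dimension $d\ge3$. These results sharpen a theorem of Chen, Lin and Parmaksiz. The upper bounds hold for every smooth positive interaction kernel, including softmax self-attention at any temperature, provided that the mean-field solution synchronizes. The proof compares characteristics in a rotating frame, and sorts them by the time at which they escape from the antipode of the cluster.
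\end{abstract}
\maketitle

\section{Introduction}

We study $n$ particles on the unit sphere $\Sp\subset\R^d$, $d\ge2$, each of which is attracted by all the others. Let $K,Z\colon[-1,1]\to(0,\infty)$ be smooth, and write $\proj_x:=\Id-xx^\top$. A probability measure $\mu\in\cP(\Sp)$ generates the tangent vector field
\begin{align}\label{eq:field}
 \cX_\mu(x):=\frac{\int K(\langle x,y\rangle)\,\proj_xy\,\diff\mu(y)}{\int Z(\langle x,y\rangle)\,\diff\mu(y)},
\end{align}
and the particles follow the field of their own empirical measure:
\begin{align}\label{eq:particles}
 \partial_tz_i(t)=\cX_{\mu_t^n}(z_i(t)),\qquad \mu_t^n:=\frac1n\sum_{j=1}^n\delta_{z_j(t)}.
\end{align}
The choice $K=Z=1$ is the \emph{Kuramoto model} on the sphere \cite{Kur75,FL19}. The choices $K(s)=e^{\beta s}$ with $Z=1$ or $Z=K$ are the unnormalized and the softmax \emph{attention dynamics}, which describe tokens passing through the layers of a transformer \cite{GLPR25}.

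Suppose that $z_1(0),\dots,z_n(0)$ are independent with law $\mu_0$. On bounded time intervals, $\mu_t^n$ approaches the solution of the mean-field equation
\begin{align}\label{eq:mf}
 \partial_t\mu_t+\mathrm{div}_{\Sp}(\mu_t\cX_{\mu_t})=0
\end{align}
started from $\mu_0$ \cite{Dob79,Szn91}. Synchronization, meaning convergence to a point mass, is a statement about infinite times \cite{FL19,MP23,CLPR25}. The relevant measure of the approximation error is then
\begin{align}\label{eq:error}
 \cE_n:=\sup_{t\ge0}W_2^2(\mu_t^n,\mu_t),
\end{align}
where $W_2$ is the quadratic Wasserstein distance. The purpose of this paper is to find the true size of $\cE_n$.

\textbf{Uniform-in-time propagation of chaos.}
In systems with noise, time-uniform bounds typically come from functional inequalities \cite{Mal01,LL23}. Deterministic results typically require a contractive regime. Examples are Kuramoto oscillators in a short arc \cite{CCHKK14}, flocking solutions of the Cucker--Smale model \cite{HKZ18}, and, very recently, Gaussian attention on $\R^d$ with compactly supported data \cite{GS26}. Finite-depth estimates for transformers are given in \cite{CLLR26}. A density supported on the whole sphere never enters a contractive regime, because some of its mass always lies opposite to the cluster, where the flow expands.

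Chen, Lin and Parmaksiz \cite{CLP26} obtained the first bound for such densities, and theirs is the best that we know of. They treat the Kuramoto model with an initial density in $L^p$, $p>1$, whose mean is nonzero. With $\gamma_p:=(d-1)(1-1/p)$, they prove that, at fixed confidence,
\begin{align}\label{eq:CLP}
 \cE_n\le C\bigl[\mathfrak r_{d-1}(n)+n^{-\alpha}\bigr]\qquad\text{for every }\alpha<\min\Bigl\{\frac{\gamma_p}{\gamma_p+2},\frac12\Bigr\}.
\end{align}
Here $\mathfrak r_{d-1}(n)$ is the sampling rate recalled in \eqref{eq:rates}. The bound is optimal when $d\ge6$ and the first term dominates. They suggest an extension to transformers as a further problem.

\textbf{Contributions.}
We replace the exponent $\alpha$ in \eqref{eq:CLP} by $\min\{\gamma_p,1\}/2$, with the endpoint included, and we prove lower bounds showing that the resulting power of $n$ is optimal for all $d$ and $p$. For smooth positive densities and $d\ge3$, we show that the expected error over all times has the same order as the expected error at time zero. Table~\ref{tab:rates} gives some examples. Our upper bounds apply to every model of the form \eqref{eq:field} whose mean-field solution synchronizes, and the main one allows singular initial laws. For attention dynamics with $\beta\ge0$ and an $L^p$ density, synchronization is also necessary for $\cE_n\to0$.

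\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
$d$ & initial density & bound in \cite{CLP26} & this paper\\
\midrule
$2$ & $L^2$ & $n^{-1/5+\varepsilon}$ & $n^{-1/4}$\\
$2$ & $L^\infty$ & $n^{-1/3+\varepsilon}$ & $n^{-1/2}$\\
$3$ & $L^2$ & $n^{-1/3+\varepsilon}$ & $n^{-1/2}$\\
$3$ & smooth and positive & $n^{-1/2+\varepsilon}$ & $n^{-1}\log n$\\
$4$ & smooth and positive & $n^{-1/2+\varepsilon}$ & $n^{-2/3}$\\
$6$ & $L^{5/4}$ & $n^{-1/3+\varepsilon}$ & $n^{-2/5}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds on $\cE_n$ for the Kuramoto model. Each power of $n$ in the last column is optimal for its class.}\label{tab:rates}
\end{table}

\textbf{Organization.}
The results and an outline of the argument are in Section~\ref{sec:main}. Section~\ref{sec:sync} describes the mean-field characteristics, and Section~\ref{sec:stab} proves a deterministic stability estimate. The upper bounds follow in Section~\ref{sec:poc} and the lower bounds in Section~\ref{sec:lower}. Appendix~\ref{app} contains the probabilistic estimates on the initial sample.

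\section{Main results}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm. Balls $B(x,r)\subseteq\Sp$ and Wasserstein distances refer to this norm, and $\sigma$ is the uniform probability measure on $\Sp$. A \emph{flow} is a weak solution of \eqref{eq:mf}; in particular $\mu^n_t$ is a flow. The characteristics of $\mu_t$ are defined by $\partial_t\phi_t=\cX_{\mu_t}\circ\phi_t$ and $\phi_0=\Id$, so that $\mu_t=(\phi_t)_\#\mu_0$. We set $\cM_\mu:=\int y\diff\mu(y)$ and $R_t:=|\cM_{\mu_t}|$.

\subsection{Assumptions}

\begin{assumption}\label{a:frostman}
The points $z_i(0)$ are independent with law $\mu_0$, and there are $\gamma>0$ and $A\ge1$ such that $\mu_0(B(x,r))\le Ar^\gamma$ for all $x\in\Sp$ and $r>0$.
\end{assumption}

By H\"older's inequality, a density in $L^p$, $1<p\le\infty$, satisfies this with $\gamma=\gamma_p$. The assumption remains true if $\gamma$ is decreased.

\begin{assumption}\label{a:sync}
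There is $t_0\ge0$ with $R_{t_0}\ge1-\varepsilon_*$, where $\varepsilon_*=\varepsilon_*(d,K,Z)>0$ is the constant defined in \eqref{eq:eps}.
\end{assumption}

Under Assumption~\ref{a:frostman}, this is equivalent to $R_t\to1$, by Proposition~\ref{prop:sync}. In the main examples it has the following meaning.
\begin{enumerate}[(i)]
\item For the Kuramoto model it is equivalent to $R_0>0$. Indeed, a law with $R_0=0$ is stationary, while an atomless law with $R_0>0$ converges to a point mass \cite[Theorem~1]{FL19}. Thus the hypotheses of \cite{CLP26} imply ours.
\item For attention dynamics and a given $\mu_0$ with $R_0>0$, it holds for all sufficiently small $|\beta|$. This follows from (i), since $R_{t}$ is continuous in $\beta$ for fixed $t$, and $\varepsilon_*$ is bounded below for $|\beta|\le1$. For $L^2$ densities and $Z=1$, synchronization at small $\beta$ was proved in \cite{CLPR25}.
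\item For attention dynamics with $\beta\ge0$ and $\mu_0\ll\sigma$, it cannot be dropped. For each $n$, almost every configuration of $n$ particles synchronizes; see \cite{MTG18,CRMB24,GLPR25} for $d\ge3$ and \cite{PRY25} for $d=2$. Since $W_2$ dominates the distance between means, failure of Assumption~\ref{a:sync} forces $\cE_n\ge\varepsilon_*^2$ almost surely.
\end{enumerate}

For $n\ge2$ and $\eta\in(0,1/2)$, put
\begin{align}\label{eq:rates}
 L:=1+\log(8/\eta),\qquad
 \mathfrak r_m(n):=\begin{cases}n^{-1/2},&m<4,\\ n^{-1/2}\log(2+n),&m=4,\\ n^{-2/m},&m>4.\end{cases}
\end{align}
Unless stated otherwise, positive constants $c,C$ depend only on $d,K,Z,\gamma,A,t_0$, and on the exponent $q$ where it appears.

\subsection{Upper bounds}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:frostman} and~\ref{a:sync}, for all $n\ge2$ and $\eta\in(0,1/2)$, with probability at least $1-\eta$,
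\begin{align}\label{eq:main}
 \sup_{t\ge0}W_2^2(\mu_t^n,\mu_t)\le C\left[\mathfrak r_{d-1}(n)+\Bigl(\frac Ln\Bigr)^{\min\{\gamma,1\}/2}\right].
\end{align}
\end{theorem}

Behind Theorem~\ref{thm:main} is a comparison between the particles and the independent trajectories $\bar z_i(t):=\phi_t(z_i(0))$, in which no sampling term appears.

\begin{theorem}\label{thm:traj}
Under Assumptions~\ref{a:frostman} and~\ref{a:sync}, for all $q\in(1,2]$, $n\ge2$ and $\eta\in(0,1/2)$, with probability at least $1-\eta$,
\begin{align}\label{eq:traj}
 \sup_{t\ge0}\frac1n\sum_{i=1}^n|z_i(t)-\bar z_i(t)|^q\le C\Bigl(\frac Ln\Bigr)^{\min\{\gamma,q\}/2}.
\end{align}
If $\gamma>1$, then also $\sup_{t\ge0}|\cM_{\mu_t^n}-\cM_{\mu_t}|\le C\sqrt{L/n}$ with probability at least $1-\eta$.
\end{theorem}

For positive densities the Wasserstein error can be much smaller than $n^{-1/2}$.

\begin{theorem}\label{thm:smooth}
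Let $d\ge3$, let $\mu_0$ have a smooth, strictly positive density, and suppose that Assumption~\ref{a:sync} holds. There are $c,C>0$, depending on $d,K,Z,\mu_0$, such that for all $n\ge2$,
\begin{align*}
 c\,\mathfrak s_d(n)\le\E\sup_{t\ge0}W_2^2(\mu_t^n,\mu_t)\le C\,\mathfrak s_d(n),\qquad
 \mathfrak s_d(n):=\begin{cases}n^{-1}\log n,&d=3,\\ n^{-2/(d-1)},&d\ge4.\end{cases}
\end{align*}
\end{theorem}

\subsection{Optimality}

When $\gamma<1$, the second term in \eqref{eq:main} can be much larger than the initial sampling error. The next result shows that the dynamics do produce an error of this size, both in $n$ and in the confidence level.

\begin{theorem}\label{thm:lower}
Consider the Kuramoto model, and let $d\ge2$ and $\gamma\in(0,1)$. There are a law $\mu_0$ satisfying Assumptions~\ref{a:frostman} and~\ref{a:sync}, with density comparable to $|x+\be_d|^{\gamma-(d-1)}$, and constants $c,\eta_0>0$, such that
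\begin{align*}
 \PP\left(\cE_n\ge c\,(L/n)^{\gamma/2}\right)\ge\eta\qquad\text{whenever }0<\eta<\eta_0\text{ and }n\ge L/c.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:Lp}
Consider the Kuramoto model, let $d\ge2$ and $1<p\le\infty$, and set
\begin{align*}
 \alpha_*:=\min\Bigl\{\frac12,\ \frac2{d-1},\ \frac{\gamma_p}2\Bigr\}.
\end{align*}
For every initial law with an $L^p$ density and $R_0>0$, we have $\cE_n=O(n^{-\alpha_*})$ in probability, with an extra factor $\log n$ if $d=5$ and $\gamma_p\ge1$. For every $\alpha>\alpha_*$ there is such a law for which $n^\alpha\cE_n$ is not bounded in probability.
\end{corollary}

Here is the idea of the proof for the Kuramoto model with $\gamma\le2$. Sampling perturbs the vector field by about $\delta=n^{-1/2}$, and by time $t$ the error on a trajectory can grow to $\delta e^t$. In \cite{CLP26} this growth rate is applied to the mean square error of the whole system. However, a trajectory gains error only while it stays near the antipode of the cluster, and only a fraction $e^{-\gamma t}$ of the particles is still there at time $t$. These particles contribute $\delta^2e^{(2-\gamma)t}$ to the mean square error. We can therefore continue until $\delta e^t$ is of order one, when the remaining mass is $\delta^\gamma$. Two further effects must be controlled: the feedback of the displaced particles on the field, and the drift of the cluster, which has no restoring force. We separate them by viewing each flow in its own rotating frame.

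Two cases are not settled here. We do not decide whether the logarithm for $d=5$ in Corollary~\ref{cor:Lp} is needed, and Theorem~\ref{thm:smooth} does not cover the circle.

\section{Synchronization in a rotating frame}\label{sec:sync}

Fix a base point $N\in\Sp$. For $\rho\in\cP(\Sp)$ define a skew-symmetric matrix and a tangent field by
\begin{align}\label{eq:G}
 \Omega_\rho:=\cX_\rho(N)N^\top-N\cX_\rho(N)^\top,\qquad G_\rho(x):=\cX_\rho(x)-\Omega_\rho x.
\end{align}
Note that $G_\rho(N)=0$ for every $\rho$. Given a flow $\mu_t$, put $u_t:=\phi_t(N)$ and define $Q_t\in SO(d)$ by $\dot Q_t=(\dot u_tu_t^\top-u_t\dot u_t^\top)Q_t$ and $Q_0=\Id$. Then $Q_tN=u_t$, since both sides solve the same linear equation. Set
\begin{align*}
 X_t:=Q_t^\top\phi_t,\qquad\tilde\mu_t:=(X_t)_\#\mu_0.
\end{align*}
The field \eqref{eq:field} is equivariant under rotations, so
\begin{align}\label{eq:frame}
 \partial_tX_t=G_{\tilde\mu_t}\circ X_t,\qquad\dot Q_t=Q_t\Omega_{\tilde\mu_t},\qquad X_t(N)=N.
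\end{align}
For a second flow $\nu_t$, we write $\psi_t,Q_t',Y_t,\tilde\nu_t$ in place of $\phi_t,Q_t,X_t,\tilde\mu_t$. The base point is the same for both.

Let $\|\cdot\|_*$ be the norm of the Hilbert space $H^{-d-1}(\Sp)$, which is invariant under rotations. Since $H^{d+1}(\Sp)\subset C^1(\Sp)$, the kernels are smooth, and $Z$ is bounded below,
\begin{align}\label{eq:norm}
 \|\delta_x-\delta_y\|_*\le C|x-y|,\qquad\|G_\rho-G_{\rho'}\|_{C^1}\le C\|\rho-\rho'\|_*.
\end{align}
Let $\theta(x):=\arccos\langle x,N\rangle$, and define
\begin{align*}
 \Theta(\rho):=\int\theta\diff\rho,\qquad\cA(\rho):=\int\sin\theta\diff\rho\le\Theta(\rho).
\end{align*}
With $k:=K/Z$, the field of the synchronized state is $b(x):=G_{\delta_N}(x)=k(\cos\theta(x))\proj_xN$. We shall use the two rates
\begin{align*}
 \lambda:=k(-1),\qquad\ell:=\tfrac12\min k\le\lambda/2.
\end{align*}

There is $C_0=C_0(d,K,Z)$ such that $H_\rho:=G_\rho-b$ satisfies
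\begin{align}\label{eq:H}
 \Lip(H_\rho)\le C_0\Theta(\rho),\qquad|H_\rho(x)|\le C_0\bigl(\Theta(\rho)\sin\theta(x)+\cA(\rho)\,\theta(x)\bigr).
\end{align}
The first bound follows from \eqref{eq:norm}. For the second, we have $H_\rho(N)=0$ and $|H_\rho(-N)|=|\cX_\rho(-N)+\cX_\rho(N)|\le C\cA(\rho)$, because $|\proj_{\pm N}y|=\sin\theta(y)$. Now compare $x$ with the nearer of the poles $\pm N$. Its distance from $x$ is at most $\sqrt2\sin\theta(x)$, and $\theta(x)\ge\pi/2$ if that pole is $-N$. This proves \eqref{eq:H}. We fix
\begin{align}\label{eq:eps}
 \varepsilon_0:=\frac{\ell}{8C_0},\qquad\varepsilon_*:=\min\Bigl\{\frac12,\frac{2\varepsilon_0^2}{\pi^2}\Bigr\}.
\end{align}

The first lemma says that, near synchronization, each trajectory spends only a bounded time away from the poles. It applies to atomic flows too. The idea of dissipating an angular functional comes from \cite[Lemma~4.1]{CLP26}, where angles are measured from the mean direction of a Kuramoto flow.

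\begin{lemma}\label{lem:angle}
Let $\nu_t$ be any flow with $\Theta(\tilde\nu_s)\le2\varepsilon_0$ at some time $s$. On $[s,\infty)$, the function $\Theta(\tilde\nu_t)$ is nonincreasing, and trajectories $Y_t(y)$ cannot leave either of the caps $\{\theta\le\pi/2\}$ and $\{\theta\le2\pi/3\}$. Moreover,
\begin{align}\label{eq:length}
 \int_s^\infty\sin\theta(Y_t(y))\diff t\le C\qquad\text{for every }y\in\Sp.
\end{align}
\end{lemma}

\begin{proof}
Write $\theta_t:=\theta(Y_t(y))$, $\Theta_t:=\Theta(\tilde\nu_t)$ and $\cA_t:=\cA(\tilde\nu_t)$. The function $\theta_t$ is Lipschitz, and $\dot\theta_t\le-2\ell\sin\theta_t+|H_{\tilde\nu_t}(Y_t(y))|$ almost everywhere. This remains true at the poles, where $b=0$. By \eqref{eq:H},
\begin{align}\label{eq:theta}
 \dot\theta_t\le-(2\ell-C_0\Theta_t)\sin\theta_t+C_0\cA_t\theta_t.
\end{align}
Integrating in $y$ against $\nu_0$ gives $\dot\Theta_t\le-(2\ell-2C_0\Theta_t)\cA_t$. As $C_0\Theta_s\le\ell/4$, the function $\Theta_t$ is nonincreasing after time $s$, and $\ell\int_s^\infty\cA_t\diff t\le2\varepsilon_0$. Then \eqref{eq:theta} gives
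\begin{align*}
 \dot\theta_t\le-\ell\sin\theta_t+\pi C_0\cA_t,
\end{align*}
and integration in time yields \eqref{eq:length}. Since $\pi C_0\cA_t\le\pi\ell/4<\sqrt3\,\ell/2$, the right side is negative when $\theta_t\in[\pi/2,2\pi/3]$. This proves the invariance of the caps.
\end{proof}

We next estimate the rate at which two trajectories separate.

\begin{lemma}\label{lem:rates}
For $x\ne y$ in $\Sp$ and $\rho\in\cP(\Sp)$, put
\begin{align*}
 \Lambda_\rho(x,y):=\frac{\langle x-y,G_\rho(x)-G_\rho(y)\rangle}{|x-y|^2},\qquad S:=\sin\theta(x)+\sin\theta(y).
\end{align*}
Then
\begin{enumerate}[\rm(a)]
\item $\Lambda_\rho(x,y)\le\lambda+CS+C_0\Theta(\rho)$ in all cases;
\item $\Lambda_\rho(x,y)\ge\lambda-CS-C_0\Theta(\rho)$ if $\theta(x),\theta(y)\ge\pi/2$;
\item $\Lambda_\rho(x,y)\le-2\ell+CS+C_0\Theta(\rho)$ if $\theta(x),\theta(y)\le2\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:H} it suffices to treat $G_\rho=b$. The differential of $b$ is $\lambda\Id$ at $-N$ and $-k(1)\Id$ at $N$. Integrating along a shortest geodesic from $x$ to $y$, we obtain
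\begin{align*}
 |b(x)-b(y)-\lambda(x-y)|&\le C\bigl(|x+N|+|y+N|\bigr)|x-y|,\\
 |b(x)-b(y)+k(1)(x-y)|&\le C\bigl(|x-N|+|y-N|\bigr)|x-y|.
\end{align*}
In the regions of (b) and (c), the distance to the corresponding pole is at most $2\sin\theta$. This proves (b) and (c), and also (a) when $x$ and $y$ lie on the same side of the equator $\{\theta=\pi/2\}$. If $S\ge1/2$, then (a) holds because $b$ is Lipschitz. In the remaining case $|x-y|\ge1$, and (a) follows from $|b(x)|+|b(y)|\le CS$.
\end{proof}

From now until the end of Section~\ref{sec:poc}, and in the appendix, Assumptions~\ref{a:frostman} and~\ref{a:sync} are in force. We choose the base point $N:=\phi_{t_0}^{-1}(\cM_{\mu_{t_0}}/R_{t_0})$. Then $\Theta(\tilde\mu_{t_0})\le\frac\pi2\sqrt{2(1-R_{t_0})}\le\varepsilon_0$, and Lemma~\ref{lem:angle} gives
\begin{align}\label{eq:small}
 \Theta(\tilde\mu_t)\le\varepsilon_0\qquad\text{for }t\ge t_0.
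\end{align}
Put $t_1:=t_0+1$, and define the \emph{escape time} and its superlevel sets by
\begin{align*}
 \tau(x):=\inf\{t\ge t_1:\theta(X_t(x))\le\pi/2\}\in[t_1,\infty],\qquad E_t:=\{\tau\ge t\}.
\end{align*}

\begin{proposition}\label{prop:sync}
There is a point $x_*\in\Sp$ such that, for all $x\in\Sp$ and $t\ge0$,
\begin{gather}
 |X_t(x)-N|\le Ce^{-\ell(t-\tau(x))_+},\qquad\Theta(\tilde\mu_t)\le Ce^{-ct},\label{eq:decay}\\
 |x-x_*|\le Ce^{-\lambda\tau(x)},\qquad\mu_0(E_t)\le Ce^{-\gamma\lambda t}.\label{eq:tail}
\end{gather}
\end{proposition}

For the Kuramoto model, $x_*$ is the exceptional point $v_{\mathrm{back}}$ of \cite[Theorem~1]{FL19}. The proof below makes the uniqueness argument of that paper quantitative.

\begin{proof}
After time $\tau(x)$, the trajectory $X_t(x)$ stays in $\{\theta\le\pi/2\}$. Apply Lemma~\ref{lem:rates}(c) to $X_t(x)$ and $X_t(N)=N$. The term $CS$ has bounded time integral by \eqref{eq:length}, and $C_0\Theta(\tilde\mu_t)\le\ell$. This gives the first bound in \eqref{eq:decay}.

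If $x,y\in E_t$ and $t\ge t_1$, both trajectories lie in $\{\theta\ge\pi/2\}$ during $[t_1,t)$. Since $X_{t_1}$ is bi-Lipschitz, Lemma~\ref{lem:rates}(b) and \eqref{eq:length} give
\begin{align}\label{eq:expand}
 2\ge|X_t(x)-X_t(y)|\ge c\,|x-y|\exp\Bigl(\lambda t-C_0\int_{t_1}^t\Theta(\tilde\mu_s)\diff s\Bigr).
\end{align}
With \eqref{eq:small}, this shows that $\diam E_t\le Ce^{-\ell t}$, and so $\mu_0(E_t)\le Ce^{-\gamma\ell t}$. Hence
\begin{align*}
 \Theta(\tilde\mu_t)\le\pi\mu_0(E_{t/2})+Ce^{-\ell t/2}\le Ce^{-ct}.
\end{align*}
The integral in \eqref{eq:expand} is therefore bounded, and the diameter estimate improves to $\diam E_t\le Ce^{-\lambda t}$. The sets $E_t$ decrease, and $E_t$ contains $X_t^{-1}(-N)$. Their closures thus intersect in a single point $x_*$, and \eqref{eq:tail} follows.
\end{proof}

\section{Stability of synchronizing solutions}\label{sec:stab}

This section is deterministic. Let $\nu_t$ be a second flow, and set
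\begin{align*}
 g_t:=\|\tilde\nu_t-\tilde\mu_t\|_*,\qquad\xi_t:=\|(X_t)_\#(\nu_0-\mu_0)\|_*.
\end{align*}
The first quantity controls the difference between the two vector fields. The second is the discrepancy that would be seen if $\nu_0$ were transported by the field of $\mu_t$. We begin with a single pair of trajectories.

\begin{lemma}\label{lem:pair}
Suppose that $\Theta(\tilde\nu_{t_1})\le2\varepsilon_0$. Let $x,y\in\Sp$, $\tau:=\tau(x)$ and $\Delta_t:=|X_t(x)-Y_t(y)|$. Then
\begin{align}\label{eq:grow}
 \Delta_t\le Ce^{\lambda t}\Bigl(|x-y|+\int_0^te^{-\lambda s}g_s\diff s\Bigr),\qquad t\ge0.
\end{align}
If $\tau<\infty$ and $\Delta_\tau\le1/2$, then also
\begin{align}\label{eq:contract}
 \Delta_t\le Ce^{-\ell(t-\tau)}\Bigl(\Delta_\tau+\int_\tau^tg_s\diff s\Bigr),\qquad t\ge\tau.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:length}, the function $S_t:=\sin\theta(X_t(x))+\sin\theta(Y_t(y))$ has integral at most $C$ over $[0,\infty)$. By \eqref{eq:decay}, so does $\Theta(\tilde\mu_t)$. Use Lemma~\ref{lem:rates}(a) with $\rho=\tilde\mu_t$, and bound the difference of the two fields at $Y_t(y)$ by \eqref{eq:norm}. For almost every $t$, this gives
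\begin{align*}
 \dot\Delta_t\le\bigl(\lambda+CS_t+C_0\Theta(\tilde\mu_t)\bigr)\Delta_t+Cg_t,
\end{align*}
and \eqref{eq:grow} follows from Gr\"onwall's inequality.

If $\Delta_\tau\le1/2$, then $\langle Y_\tau(y),N\rangle\ge-1/2$. By Lemma~\ref{lem:angle}, both trajectories remain in $\{\theta\le2\pi/3\}$ after time $\tau$. Now use Lemma~\ref{lem:rates}(c) with $\rho=\tilde\nu_t$, and evaluate the difference of the fields at $X_t(x)$. Both fields vanish at $N$, so this difference is at most $Cg_t|X_t(x)-N|$. By \eqref{eq:decay},
\begin{align*}
 \dot\Delta_t\le(-\ell+CS_t)\Delta_t+Ce^{-\ell(t-\tau)}g_t,\qquad t\ge\tau,
\end{align*}
which implies \eqref{eq:contract}.
\end{proof}

The following proposition is the main estimate of the paper. It requires control of $\nu_0$ near $x_*$ only down to the scale $\delta$, and so applies to empirical measures.

\begin{proposition}\label{prop:stab}
Let $q\in(1,2]$ and suppose that $\gamma\le q$. Let $\delta\in(0,1]$, $D\ge1$ and $T_\delta:=\lambda^{-1}\log(1/\delta)$. If $\nu_0\in\cP(\Sp)$ satisfies
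\begin{align}\label{eq:hyp}
 \int_0^\infty\xi_t\diff t\le D\delta,\qquad\nu_0(E_t)\le De^{-\gamma\lambda t}\quad\text{for }0\le t\le T_\delta,
\end{align}
then, with a constant that also depends on $D$,
\begin{align*}
 \sup_{t\ge0}\int|\psi_t-\phi_t|^q\diff\nu_0\le C\delta^\gamma.
\end{align*}
\end{proposition}

\begin{proof}
The left side is at most $4$, so we may assume that $\delta$ is small. Put $\Delta_t(x):=|X_t(x)-Y_t(x)|$. Comparing $\tilde\nu_t$ with $(X_t)_\#\nu_0$ and using \eqref{eq:norm}, we get
\begin{align}\label{eq:closure}
 g_t\le\xi_t+C\int\Delta_t\diff\nu_0.
\end{align}

\emph{Step 1: the initial time interval.}
By \eqref{eq:frame}, \eqref{eq:norm} and \eqref{eq:closure}, we have $\|\Delta_t\|_\infty\le C\int_0^t(\|\Delta_s\|_\infty+\xi_s)\diff s$. Thus $\|\Delta_t\|_\infty\le C\delta$ on $[0,t_1]$, and $g_s\le C\delta$ for some $s\in[t_0,t_1]$. Approximate $\theta$ uniformly within $\varepsilon_0/4$ by a fixed smooth function. By \eqref{eq:small}, for small $\delta$,
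\begin{align*}
 \Theta(\tilde\nu_s)\le\Theta(\tilde\mu_s)+\varepsilon_0/2+Cg_s\le2\varepsilon_0.
\end{align*}
Hence Lemma~\ref{lem:angle} applies to $\nu_t$ from time $s$ on, and Lemma~\ref{lem:pair} is available.

\emph{Step 2: a bound for every trajectory.}
Let $I_t:=\int_0^te^{-\lambda s}g_s\diff s$. We claim that, for all $x$ and $t$,
\begin{align}\label{eq:claim}
 \Delta_t(x)\le Ce^{\lambda t}e^{-\ell(t-\tau(x))_+}I_t.
\end{align}
For $t\le\tau$ this is \eqref{eq:grow}. For $t>\tau$ and $\Delta_\tau\le1/2$, it follows from \eqref{eq:contract}, \eqref{eq:grow} and $\int_\tau^tg_s\diff s\le e^{\lambda t}I_t$. For $t>\tau$ and $\Delta_\tau>1/2$, we have $\Delta_t\le2\le4\Delta_\tau\le Ce^{\lambda\tau}I_t$, which suffices because $\ell\le\lambda$.

Inserting \eqref{eq:claim} into \eqref{eq:closure} gives
\begin{align*}
 \dot I_t\le\xi_t+CI_t\int e^{-\ell(t-\tau)_+}\diff\nu_0.
\end{align*}
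By \eqref{eq:hyp}, the coefficient of $I_t$ has bounded integral up to time $T_\delta$:
\begin{align*}
 \int_0^{T_\delta}\!\!\int e^{-\ell(t-\tau)_+}\diff\nu_0\diff t\le\int_0^{T_\delta}\nu_0(E_t)\diff t+\frac1\ell\le C.
\end{align*}
Therefore $I_{T_\delta}\le C\delta$. Since $g_t\le C$ and $e^{-\lambda T_\delta}=\delta$, also $I_\infty\le C\delta$. Consequently, for some $C_1\ge1$,
\begin{align}\label{eq:sup}
 \Delta_t(x)\le C_1\delta e^{\lambda t}\qquad\text{for all }x\text{ and }t.
\end{align}

\emph{Step 3: summation over escape times.}
Define $T\in(0,T_\delta)$ by $C_1\delta e^{\lambda T}=1/2$, and put
\begin{align*}
 \Gamma:=\{\tau<T\},\qquad\kappa:=\delta^{\gamma/q}\in[\delta,1],\qquad J_t:=\int_0^tg_s\diff s.
\end{align*}
The complement of $\Gamma$ has mass $\nu_0(E_T)\le C\kappa^q$. On $\Gamma$ we have $\Delta_\tau\le1/2$. Using \eqref{eq:sup} up to time $\tau$ and \eqref{eq:contract} afterwards, we find
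\begin{align*}
 \Delta_t\le Ce^{-\ell|t-\tau|}\bigl(\delta e^{\lambda\tau}+J_t\bigr)\qquad\text{on }\Gamma,\text{ for all }t\ge0.
\end{align*}
Divide $\Gamma$ into the layers $\Gamma\cap\{j\le\tau<j+1\}$, for integers $0\le j<T$. The $j$th layer has mass at most $De^{-\gamma\lambda j}$. As $\delta e^{\lambda j}\le1$ and $\gamma\le q$, we have $\delta e^{\lambda j}\le(\delta e^{\lambda j})^{\gamma/q}=\kappa e^{\gamma\lambda j/q}$. It follows that
\begin{align}
 \int_\Gamma\Delta_t\diff\nu_0&\le C\sum_{j\ge0}e^{-\ell|t-j|}\bigl(\kappa e^{-\gamma\lambda j(1-1/q)}+e^{-\gamma\lambda j}J_t\bigr)\le Ce^{-ct}(\kappa+J_t),\label{eq:L1}\\
 \int_\Gamma\Delta_t^q\diff\nu_0&\le C\sum_{j\ge0}e^{-q\ell|t-j|}\bigl(\kappa^q+e^{-\gamma\lambda j}J_t^q\bigr)\le C\bigl(\kappa^q+e^{-ct}J_t^q\bigr).\label{eq:Lq}
\end{align}
In \eqref{eq:L1} we used $q>1$. Now \eqref{eq:closure} gives $\dot J_t\le\xi_t+C\kappa+Ce^{-ct}J_t$, and so
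\begin{align}\label{eq:J}
 J_t\le C\kappa(1+t).
\end{align}
Substituting this into \eqref{eq:L1} and \eqref{eq:Lq}, and adding the contribution of $E_T$ to the latter, we conclude that
\begin{align}\label{eq:shape}
 \int_0^\infty\!\!\int_\Gamma\Delta_t\diff\nu_0\diff t\le C\kappa,\qquad\sup_{t\ge0}\int\Delta_t^q\diff\nu_0\le C\kappa^q.
\end{align}

\emph{Step 4: comparison of the frames.}
By \eqref{eq:frame}, $\partial_t(Q_t'Q_t^\top)=Q_t'(\Omega_{\tilde\nu_t}-\Omega_{\tilde\mu_t})Q_t^\top$. Hence, in operator norm,
\begin{align*}
 \sup_{t\ge0}\|Q_t'-Q_t\|\le2\int_0^\infty|\cX_{\tilde\nu_t}(N)-\cX_{\tilde\mu_t}(N)|\diff t.
\end{align*}
The function $F(y):=K(\langle N,y\rangle)\proj_Ny$ is smooth and satisfies $|F|\le C\sin\theta$. Treating the numerator and denominator of \eqref{eq:field} separately, we obtain
\begin{align*}
 |\cX_{\tilde\nu_t}(N)-\cX_{\tilde\mu_t}(N)|
 &\le C\Bigl|\int F\diff(\tilde\nu_t-\tilde\mu_t)\Bigr|+C\Theta(\tilde\mu_t)g_t\\
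 &\le C\xi_t+C\int_\Gamma\Delta_t\diff\nu_0\\
 &\qquad+C\int_{E_T}\bigl(\sin\theta(X_t)+\sin\theta(Y_t)\bigr)\diff\nu_0+Ce^{-ct}g_t.
\end{align*}
Each of the four terms has time integral at most $C\kappa$. For the first two, this follows from \eqref{eq:hyp} and \eqref{eq:shape}. For the third, apply \eqref{eq:length} to both flows and use $\nu_0(E_T)\le C\kappa$. For the fourth, integrate by parts and use \eqref{eq:J}. Thus $\|Q_t'-Q_t\|\le C\kappa$ for all $t$. Since $|\psi_t-\phi_t|\le\Delta_t+\|Q_t'-Q_t\|$ and $\kappa^q=\delta^\gamma$, the proposition follows from \eqref{eq:shape}.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

We now take $\nu_0=\mu_0^n$, so that $z_i(t)=\psi_t(z_i(0))$. Let $\bar\mu_t^n:=(\phi_t)_\#\mu_0^n$ be the empirical measure of the $\bar z_i(t)$. The usual synchronous coupling \cite{Szn91,CLP26} gives
\begin{align}\label{eq:split}
 W_2^2(\mu_t^n,\mu_t)\le\frac2n\sum_{i=1}^n|z_i(t)-\bar z_i(t)|^2+2W_2^2(\bar\mu_t^n,\mu_t).
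\end{align}

\subsection{General initial laws}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:traj}]
All the bounds are trivial if $L>n$, so assume that $\delta:=\sqrt{L/n}\le1$. To prove \eqref{eq:traj}, replace $\gamma$ by $\min\{\gamma,q\}$. By Lemma~\ref{lem:sample}, condition \eqref{eq:hyp} holds with probability at least $1-2e^{-L}$. On this event, Proposition~\ref{prop:stab} gives \eqref{eq:traj}. Combining the case $q=2$ with Lemma~\ref{lem:W2} and \eqref{eq:split} proves \eqref{eq:main}, since $3e^{-L}\le\eta$.

Finally, let $\gamma>1$ and take $q=\min\{\gamma,2\}$. On the event \eqref{eq:hyp}, the bound \eqref{eq:traj} and Jensen's inequality give $|\cM_{\mu_t^n}-\cM_{\bar\mu_t^n}|\le C\delta$ for all $t$. For $s\in[t,t+1]$, the maps $\phi_t\circ\phi_s^{-1}$ are bounded in $C^{d+1}$ uniformly in $t$. Hence
\begin{align*}
 |\cM_{\bar\mu_t^n}-\cM_{\mu_t}|=\Bigl|\int\phi_t\circ\phi_s^{-1}\diff(\bar\mu_s^n-\mu_s)\Bigr|\le C\xi_s.
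\end{align*}
Integrating over $s\in[t,t+1]$ bounds the left side by $C\delta$.
\end{proof}

\subsection{Smooth positive densities}

Let $\sigma^n$ be the empirical measure of $n$ independent uniform points on $\Sp$, $d\ge3$. We use the optimal matching estimates
\begin{align}\label{eq:matching}
 \E W_4^4(\sigma^n,\sigma)\le C\,\mathfrak s_d(n)^2,\qquad\E W_2^2(\sigma^n,\sigma)\ge c\,\mathfrak s_d(n),
\end{align}
which go back to \cite{AKT84}. The upper bound on compact manifolds is proved in \cite{Led17}. The lower bound is in \cite{AST19} for $d=3$, and it follows from \eqref{eq:quant} below for $d\ge4$.

The difficulty is that $\phi_t$ magnifies the matching error in a ball of radius about $e^{-\lambda t}$ around $x_*$, so the supremum in time involves all scales. We control them together with a maximal function.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Moser's theorem \cite{Mos65}, there is a smooth diffeomorphism $\Psi$ of $\Sp$ with $\Psi_\#\sigma=\mu_0$. As $\Psi$ is bi-Lipschitz, the lower bound follows from \eqref{eq:matching} at $t=0$.

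Assumption~\ref{a:frostman} holds with $\gamma=2$. Integrating the tail bound \eqref{eq:traj} with $q=2$ shows that the supremum of the first term in \eqref{eq:split} has expectation at most $C/n$. It remains to treat the second term.

Apply Lemma~\ref{lem:pair} with $\nu=\mu$, so that $g=0$. There is $c>0$ such that, if $|x-y|<ce^{-\lambda\tau(x)}$, then
\begin{align*}
 |X_t(x)-X_t(y)|\le Ce^{\lambda\tau(x)}e^{-\ell|t-\tau(x)|}|x-y|\qquad\text{for all }t\ge0.
\end{align*}
Otherwise, $|x-x_*|\le C|x-y|$ by \eqref{eq:tail}. Using \eqref{eq:tail} once more, we get, for all $x,y,t$,
\begin{equation}\label{eq:pointwise}
\begin{split}
 |\phi_t(x)-\phi_t(y)|^2&\le C|x-y|^2\sum_{j\ge0}e^{-2\ell|t-j|}e^{2\lambda j}\,\one_{\{|x-x_*|\le Ce^{-\lambda j}\}}\\
 &\qquad+4\cdot\one_{\{|x-x_*|\le C|x-y|\}}.
\end{split}
\end{equation}

Let $\omega(\mathrm dx,\mathrm dy)=\sigma(\mathrm dx)\omega_x(\mathrm dy)$ be a $W_4$-optimal coupling of $\sigma$ and $\sigma^n$. Put $f(x):=\int|x-y|^2\,\omega_x(\mathrm dy)$, and let $f^*$ be its Hardy--Littlewood maximal function. Jensen's inequality gives $\|f\|_{L^2(\sigma)}\le W_4^2(\sigma^n,\sigma)$. For $O\in SO(d)$, define
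\begin{align*}
 V(O):=\sup_{t\ge0}W_2^2\bigl((\phi_t\circ\Psi\circ O)_\#\sigma^n,\mu_t\bigr),\qquad w:=O^{-1}\Psi^{-1}(x_*).
\end{align*}
For each fixed $O$, the variable $V(O)$ has the law of $\sup_tW_2^2(\bar\mu_t^n,\mu_t)$. Transport both coordinates of $\omega$ by $\phi_t\circ\Psi\circ O$ and apply \eqref{eq:pointwise}. Since $d-1\ge2$, we have $\int_{B(w,r)}f\diff\sigma\le Cr^2f^*(w)$ for all $r>0$. Therefore
\begin{align*}
 V(O)\le Cf^*(w)+4\,\omega\bigl(\{(x,y):|x-w|\le C|x-y|\}\bigr).
\end{align*}
Now average over $O$ with respect to Haar measure, under which $w$ has law $\sigma$. By the $L^2$ maximal inequality and Fubini's theorem,
\begin{align*}
 \int V(O)\diff O\le C\|f\|_{L^2(\sigma)}+C\int|x-y|^2\diff\omega\le CW_4^2(\sigma^n,\sigma).
\end{align*}
Taking expectations and using \eqref{eq:matching} completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Put $m:=d-1$. We first recall a standard obstruction. If $\mu_0\ll\sigma$ and $c$ is small, then any $n$ balls of radius $cn^{-1/m}$ have total $\mu_0$-mass at most $1/2$. Hence, for every initial configuration,
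\begin{align}\label{eq:quant}
 \cE_n\ge W_2^2(\mu_0^n,\mu_0)\ge c_{\mu_0}n^{-2/m}.
\end{align}

In the rest of this section $K=Z=1$. We first construct two laws that are hard to distinguish from a sample but whose flows separate. A change of measure then turns the upper bound of Theorem~\ref{thm:main} into a lower bound.

\subsection{An invariant family of laws}

Fix $\gamma\in(0,1)$. Let $\zeta$ be a random vector in $\R^m$ with density proportional to $(1+|\zeta|^2)^{-(m+\gamma)/2}$. Since $\PP(|\zeta|>r)\le Cr^{-\gamma}$ and $\gamma<1$,
\begin{align}\label{eq:student}
 \E\min\{1,a|\zeta|\}\le Ca^\gamma\qquad\text{for }a>0.
\end{align}
Let $\Pi(w):=(2w,1-|w|^2)/(1+|w|^2)$ be the inverse stereographic projection. It satisfies $\Pi(0)=\be_d$ and $|\Pi(w)+\be_d|=2(1+|w|^2)^{-1/2}$. For $a>0$ and $v\ge0$, let $\rho_{a,v}$ be the law of $\Pi(a\zeta+v\be_1)$. Its density is
\begin{align}\label{eq:density}
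 \frac{\mathrm d\rho_{a,v}}{\mathrm d\sigma}(\Pi(w))=c_{m,\gamma}\,\frac{a^\gamma(1+|w|^2)^m}{(a^2+|w-v\be_1|^2)^{(m+\gamma)/2}}.
\end{align}
The Kuramoto flow preserves this family up to rotations. This is an instance of the M\"obius structure of the model \cite{WS94,LMS21}, and we verify it directly.

\begin{lemma}\label{lem:separate}
For every sufficiently small $a_0>0$ there are $c,h_0>0$ such that the Kuramoto flows $\mu_t^h$ started from $\mu_0^h:=\rho_{a_0,h}$ satisfy
\begin{align*}
 \sup_{t\ge0}W_2^2(\mu_t^h,\mu_t^0)\ge ch^\gamma\qquad\text{for }0<h\le h_0.
\end{align*}
\end{lemma}

\begin{proof}
Use the frame \eqref{eq:frame} with base point $-\be_d$. Write $x=(x',x_d)$, and let $M=(M',M_d)$ be the mean of the measure in this frame. By \eqref{eq:G}, the characteristics satisfy
\begin{align*}
 \dot x'=(1+x_d)M'-\langle x,M\rangle x',\qquad\dot x_d=(1+x_d)\bigl(M_d-\langle x,M\rangle\bigr).
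\end{align*}
The coordinate $w=\Pi^{-1}(x)=x'/(1+x_d)$ therefore solves the affine equation $\dot w=M'-M_dw$. For $\rho_{a,v}$, symmetry makes $M'$ parallel to $\be_1$. By uniqueness, the measure in the frame is $\rho_{a_t,v_t}$, where $\dot a=-M_da$ and $\dot v=M_1-M_dv$. With $w=a\zeta+v\be_1$, these equations read
\begin{align*}
 \frac{\dot a}a=-1+\E\frac{2|w|^2}{1+|w|^2},\qquad\dot v=v+\E\frac{2a\zeta_1}{1+|w|^2}.
\end{align*}
The last expectation vanishes at $v=0$. For $0\le v\le1$, the $v$-derivative of its integrand is bounded by $C\min\{1,a|\zeta|\}$. Thus \eqref{eq:student} gives a constant $C_2=C_2(m,\gamma)$ such that
\begin{align}\label{eq:ode}
 0\le\frac{\dot a}a+1\le2v+C_2a^\gamma,\qquad|\dot v-v|\le C_2a^\gamma v\qquad\text{for }0\le v\le1.
\end{align}

Take $a_0\le1$ with $C_2a_0^\gamma\le1/4$, and let $v_0=h\in(0,1/8)$. As long as $v\le1/8$, we have $\dot a\le-a/2$ and $\dot v\ge3v/4$. So $v$ reaches $1/8$ at a finite time $t_h$, and $\int_0^{t_h}(v+a^\gamma)\diff t\le C$. By \eqref{eq:ode}, $v_t\asymp he^t$ and $a_t\asymp e^{-t}$ on $[0,t_h]$, with constants independent of $h$. In particular $e^{-t_h}\asymp h$. For $h=0$, we have $v\equiv0$, the frame does not rotate, and $a_t\asymp e^{-t}$ for all $t$. We conclude that, for some rotation $Q$,
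\begin{align*}
 \mu_{t_h}^0=\rho_{a,0},\qquad\mu_{t_h}^h=Q_\#\rho_{a',1/8},\qquad a\asymp a'\asymp h.
\end{align*}

Let $P:=\Pi(\be_1/8)$, so that $-P=\Pi(-8\be_1)$. By \eqref{eq:density}, there is a fixed $r_1>0$ such that $\rho_{a',1/8}$ has density at most $Ch^\gamma$ on $B(-P,3r_1)$. Also, $\rho_{a,0}$ has density at least $ch^\gamma|x+\be_d|^{\gamma-m}$ everywhere.

As $h\to0$, we have $\rho_{a,0}\to\delta_{\be_d}$ and $\rho_{a',1/8}\to\delta_P$. If $|QP-\be_d|\ge r_1$, it follows that $W_2(\mu_{t_h}^h,\mu_{t_h}^0)\ge r_1/2$ for small $h$, which is enough. Otherwise, for $r\le r_1$,
\begin{align*}
 \mu_{t_h}^0(B(-\be_d,r))\ge ch^\gamma r^\gamma,\qquad\mu_{t_h}^h(B(-\be_d,2r))\le Ch^\gamma r^m.
\end{align*}
Since $\gamma<1\le m$, we can fix $r$, independently of $h$, so that the second bound is at most half of the first. Every coupling then moves mass at least $ch^\gamma r^\gamma/2$ by a distance at least $r$.
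\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $a_0$ and $h_0$ so small that Lemma~\ref{lem:separate} applies and all the laws $\mu_0^h$, $0\le h\le h_0$, satisfy Assumption~\ref{a:sync} with $t_0=0$. By \eqref{eq:density}, their densities are comparable to $|x+\be_d|^{\gamma-m}$, uniformly in $h$. They therefore satisfy Assumption~\ref{a:frostman} with a common constant $A$, and Theorem~\ref{thm:main} holds for them with a common constant $C$.

Let $\mu_0:=\mu_0^0$. We regard $\cE_n=\sup_tW_2^2(\mu_t^n,\mu_t^0)$ as a function of the initial configuration, and write $\PP_h:=(\mu_0^h)^{\otimes n}$. Note that $\mathfrak r_m(n)\le C(n^{-\gamma/2}+n^{-2/m})$. Apply Lemma~\ref{lem:separate}, then Theorem~\ref{thm:main} for $\mu_0^h$, and then \eqref{eq:quant}. With $\PP_h$-probability at least $3/4$,
\begin{align*}
 ch^\gamma\le2\cE_n+2\sup_{t\ge0}W_2^2(\mu_t^n,\mu_t^h)\le C\cE_n+Cn^{-\gamma/2}.
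\end{align*}
So there are $c_1,C_3>0$ such that the event $\mathcal B:=\{\cE_n\ge c_1h^\gamma\}$ has $\PP_h(\mathcal B)\ge3/4$ whenever $h\le h_0$ and $nh^2\ge C_3$.

We pass from $\PP_h$ to $\PP_0$ as in the two-point method of statistics \cite[Chapter~2]{Tsy09}. The logarithm of \eqref{eq:density} is Lipschitz in $v$, with constant $(m+\gamma)/(2a)$. Hence $|\mathrm d\mu_0^h/\mathrm d\mu_0-1|\le Ch$, and by the Cauchy--Schwarz inequality,
\begin{align*}
 \frac9{16}\le\PP_h(\mathcal B)^2\le\PP_0(\mathcal B)\Bigl(\int\Bigl(\frac{\mathrm d\mu_0^h}{\mathrm d\mu_0}\Bigr)^2\diff\mu_0\Bigr)^n\le\PP_0(\mathcal B)\,e^{C_4nh^2}.
\end{align*}
Choose $h$ by $C_4nh^2=\log(1/(2\eta))$. For small $\eta$ we have $h^2\asymp L/n$ and $nh^2\ge C_3$, while $h\le h_0$ if $n/L$ is large. Then $\PP_0(\mathcal B)\ge\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
The upper bound is Theorem~\ref{thm:main} with $\gamma=\gamma_p$. Now let $\alpha>\alpha_*$. If $\alpha>2/m$, use \eqref{eq:quant}. If $\alpha>1/2$, take a bounded density giving mass $1/2$ to each of two disjoint closed caps in an open hemisphere. Then $R_0>0$ and $\cE_n\ge c\,|B_n/n-1/2|$, where $B_n$ counts the initial particles in the first cap. The central limit theorem gives the claim.

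In the remaining case, $\gamma_p/2<\alpha\le1/2$. Choose $\gamma\in(\gamma_p,2\alpha)$. The density in Theorem~\ref{thm:lower} belongs to $L^p$, because $p(m-\gamma)<m$. For this density and all large $n$, we have $\cE_n\ge cn^{-\gamma/2}$ with probability bounded away from zero.
\end{proof}

\appendix
\section{Estimates for the initial sample}\label{app}

Throughout the appendix, $\nu_0=\mu_0^n$, $1\le L\le n$ and $\delta=\sqrt{L/n}$.

\begin{lemma}\label{lem:sample}
If $\gamma\le2$, then \eqref{eq:hyp} holds with probability at least $1-2e^{-L}$, with a constant $D=D(d,K,Z,\gamma,A,t_0)$.
\end{lemma}

\begin{proof}
Write $x_i:=z_i(0)$ and $\Xi:=\int_0^\infty\xi_t\diff t$. Since $\|\cdot\|_*$ is a Hilbert norm, independence, \eqref{eq:norm} and \eqref{eq:decay} give
\begin{align*}
 \E\xi_t^2\le\frac1n\E\|\delta_{X_t(x_1)}-\delta_N\|_*^2\le\frac Cne^{-ct}.
\end{align*}
Hence $\E\Xi\le Cn^{-1/2}$. For the deviations we use Yurinskii's martingale argument \cite{Yur74}. By \eqref{eq:decay} and $\tau\ge1$, we have $\int_0^\infty|X_t(x)-N|\diff t\le C\tau(x)$. Replacing $x_i$ by $x_i'$ thus changes $\Xi$ by at most $C(\tau(x_i)+\tau(x_i'))/n$. If $\mathcal F_i$ is generated by $x_1,\dots,x_i$, the increments $d_i:=\E[\Xi\,|\,\mathcal F_i]-\E[\Xi\,|\,\mathcal F_{i-1}]$ therefore satisfy $n|d_i|\le C\tau(x_i)$.

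The variable $\tau(x_i)$ is independent of $\mathcal F_{i-1}$, and it has an exponential tail by \eqref{eq:tail}. From $e^u\le1+u+u^2e^{|u|}$ we get $\E[e^{snd_i}\,|\,\mathcal F_{i-1}]\le e^{Cs^2}$ for $0\le s\le c$. Consequently,
\begin{align*}
 \PP(\Xi-\E\Xi>r)\le\exp(-snr+Cns^2).
\end{align*}
With $s=c\delta$ and $r$ a large multiple of $\delta$, the right side is at most $e^{-L}$. This gives the first condition in \eqref{eq:hyp}.

For the second, let $s_j:=T_\delta-j$ for integers $0\le j\le T_\delta$. Since $\gamma\le2$,
\begin{align*}
 m_j:=ne^{-\gamma\lambda s_j}=n\delta^\gamma e^{\gamma\lambda j}\ge L(1+\gamma\lambda j).
\end{align*}
The variable $n\nu_0(E_{s_j})$ is binomial with mean at most $Cm_j$, by \eqref{eq:tail}. For large $D'$, Chernoff's bound gives
\begin{align*}
 \PP\bigl(n\nu_0(E_{s_j})>D'm_j\bigr)\le\exp\bigl(((e-1)C-D')m_j\bigr)\le e^{-L-j-1}.
\end{align*}
These probabilities sum to at most $e^{-L}$. As the sets $E_t$ decrease, the bound extends from the times $s_j$ to all $t\in[0,T_\delta]$, with constant $D'e^{\gamma\lambda}$.
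\end{proof}

The last lemma extends \cite[Lemma~A.2]{CLP26} to an infinite time horizon. The additional observation is that the expected sampling errors at integer times are summable.

\begin{lemma}\label{lem:W2}
With probability at least $1-e^{-L}$,
\begin{align*}
 \sup_{t\ge0}W_2^2(\bar\mu_t^n,\mu_t)\le C\,\mathfrak r_{d-1}(n)+\sqrt{8L/n}.
\end{align*}
\end{lemma}

\begin{proof}
Call the supremum $V$. The maps $\phi_t\circ\phi_j^{-1}$, $t\in[j,j+1]$, are uniformly Lipschitz, so $V\le C\sum_{j\ge0}W_2^2(\bar\mu_j^n,\mu_j)$. By \cite[Theorem~1]{FG15}, the empirical measure $\rho^n$ of $n$ independent samples from a law $\rho$ on $\R^{d-1}$ satisfies
\begin{align*}
 \E W_2^2(\rho^n,\rho)\le C_d\Bigl(\int|v|^6\diff\rho(v)\Bigr)^{1/3}\mathfrak r_{d-1}(n).
\end{align*}
Lift $\tilde\mu_j$ to $T_N\Sp$ by the inverse of the exponential map. The lifted law has sixth moment $\int\theta^6\diff\tilde\mu_j\le\pi^5\Theta(\tilde\mu_j)\le Ce^{-cj}$. The exponential map is $1$-Lipschitz, so summing over $j$ gives $\E V\le C\mathfrak r_{d-1}(n)$.

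Changing one initial point moves one atom of $\bar\mu_t^n$, of mass $1/n$, and the transport cost is bounded by $4$. So $V$ changes by at most $4/n$. The bounded differences inequality \cite{McD89} gives $\PP(V>\E V+r)\le e^{-nr^2/8}$, and we take $r=\sqrt{8L/n}$.
\end{proof}

\end{document}
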